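# NC Calabi–Yau Orbifolds in Toric Varieties and Their Mirrors with Discrete Torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belhaj and Saidi built non-commutative (NC) Calabi–Yau hypersurfaces by writing particular commutation phases $\theta_{ij}$ in terms of toric data. We first find all admissible phases, for quasi-smooth Calabi–Yau complete intersections in toric varieties of any dimension. They are parametrized by the alternating bicharacters of one finite group. We then compute all Hodge numbers of these spaces when the toric data are reflexive. Next we extend Batyrev–Borisov mirror duality to diagonal orbifolds with arbitrary discrete torsion. In particular, the NC variety with phases $\theta$ has the Hodge numbers mirror to those of the Batyrev–Borisov mirror orbifold with discrete torsion $\theta$. We also count the fractional branes on every stratum and work out the quintic, the tetraquadric and products of elliptic curves.

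## 1 Introduction

Discrete torsion [1, 2] is one of the simplest sources of NC geometry in string theory. D-branes on an orbifold with discrete torsion carry projective representations, and their coordinates commute only up to phases [3]. Berenstein and Leigh (BL) used this to construct compact NC Calabi–Yau (CY) spaces, including a NC quintic [4]. Belhaj and Saidi [5] extended the construction to toric hypersurfaces. They gave families of solutions of the constraints on $x_ix_j=\theta_{ij}x_jx_i$, with some of their matrix representations. They did not classify the solutions or determine their Hodge numbers or mirrors.

The CY property has since been made precise in special cases. Kanazawa [6] found when a quantum Fermat hypersurface defines a CY category. Mizuno [7] treated weighted Fermat hypersurfaces and certain complete intersections in a product of two projective spaces. Liu [8] developed Donaldson–Thomas theory for the quantum Fermat quintic.

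Toric mirror duality for Hodge numbers was proved by Batyrev and Borisov [9], simplified in [10], and extended to stacky Clarke pairs by Harder and Lee [11]. These theorems do not include discrete torsion. Kreuzer and Skarke [12] constructed mirrors with discrete torsion for Berglund–Hübsch polynomials, and remarked that it was unclear how to realize discrete torsion in the toric construction. Flat gerbes on smooth toric threefold hypersurfaces were studied in [13].

In this paper we complete the construction of [5] and answer the question of [12] at the level of Hodge numbers. Let $X$ be a $d$-dimensional toric CY complete intersection. Let $\Gamma$ be its group of diagonal symmetries preserving the volume form, and $\hat\Gamma$ the character group. We proceed in three steps.

*(i)* We show that the NC CY versions $X_\theta$ of $X$ are parametrized by the alternating bicharacters $\theta$ of $\hat\Gamma$, and that each is equivalent to an orbifold with discrete torsion (Theorem 1). The equations need not be of Fermat type. This contains the criteria of [6, 7].

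*(ii)* For reflexive data we give a closed formula for the Hodge numbers of every twisted sector, decomposed under $\Gamma$ (Theorem 2). It covers all the $X_\theta$, and all orbifolds of $X$ by subgroups of $\Gamma$ with any discrete torsion.

*(iii)* We show that mirror symmetry exchanges twists with characters. This gives an explicit mirror for each of these orbifolds (Theorem 3). In particular,

$$h^{p,q}(X_\theta)=h^{d-p,q}\big([Y/\hat\Gamma]\text{ with discrete torsion }\theta\big),\tag{1.1}$$

where $[Y/\hat\Gamma]$ is the ordinary Batyrev–Borisov mirror of $X$. This holds for every reflexive hypersurface, and for complete intersections under the lattice condition (2.4).

Several of the ideas have precedents. The link between skew coordinates and projective representations is that of [3, 4]. Twists and characters are exchanged in the Landau–Ginzburg models of [12] and for Higgs bundles in [14]. NC deformations of weighted projective planes are related to the complexified symplectic class of the mirror in [15]. Stapledon [16] proved an equivariant mirror theorem for groups acting on the lattice, whereas ours act by translations of the torus. Our proof of Theorem 2 adapts the method of [9, 10]. For cyclic groups, the equivariant Hodge numbers in Lemma 3 were computed in [17]. To our knowledge, Theorems 1–3 are new in the generality stated.

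The paper is organized as follows. Sections 2 and 3 describe the toric data and the orbifolds. Section 4 treats the NC algebras and their representations. Section 5 proves the Hodge number formula and the mirror theorem. Section 6 gives examples, and Section 7 concludes.

## 2 Toric geometry of CY manifolds

### 2.1 Complete intersections

Let $M,N$ be dual lattices of rank $d+s$. Let $\Sigma$ be a projective simplicial fan whose primitive ray generators $\nu_1,\dots,\nu_r$ generate $N$. Write $P=\mathbb Z^r$, with basis $e_i$, for the exponents of the homogeneous coordinates $x_i$. Embed $M$ in $P$ by $m\mapsto(\langle m,\nu_i\rangle)_i$. The class group $\mathrm{Cl}=P/M$ is free, and we fix a splitting $P=M\oplus\mathrm{Cl}$. Put $T_0=\mathrm{Hom}(\mathrm{Cl},\mathbb C^*)$.

Choose a partition $\{1,\dots,r\}=I_1\sqcup\dots\sqcup I_s$ and set $\delta_j=\sum_{i\in I_j}e_i$. Consider polynomials

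$$f_j=\sum_{m\in A_j}c_{j,m}\,x^{\delta_j+m},\qquad A_j\subset M,\quad c_{j,m}\ne0.\tag{2.1}$$

Let $R=\mathbb C[x]/(f_1,\dots,f_s)$, and let $\tilde X$ be the common zero set with the irrelevant locus removed. We assume that the $df_j$ are independent along $\tilde X$. Then $X=[\tilde X/T_0]$ is a smooth projective orbifold of dimension $d$. We also assume that $d\geq1$ and that $X$ is connected and meets the open torus. Connectedness is used only in Lemma 1 and Theorem 1(b).

Fix $\kappa\in A_1+\dots+A_s$ and define

$$M_0=\langle m-m' : m,m'\in A_j,\ 1\le j\le s\rangle,\qquad M'=M_0+\mathbb Z\kappa.\tag{2.2}$$

Thus $M'$ is the lattice generated by $A_1+\dots+A_s$. The ring $R$ is graded by $P/M_0$. The residue of $dx_1\cdots dx_r/(f_1\cdots f_s)$ has degree $-\kappa\in M/M_0$. It is therefore $T_0$-invariant and trivializes the canonical bundle $\omega_X$.

### 2.2 Reflexive data

Let $\bar M=M\oplus\mathbb Z^s$ and $\bar N=N\oplus\mathbb Z^s$, with dual bases $\epsilon_j,\epsilon_j^*$ of the added summands. On either side, $\deg$ denotes the sum of the last $s$ coordinates. Put

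$$W=\sum_{j,m}c_{j,m}\,z^{(m,\epsilon_j)},\qquad \varphi_j(n)=-\min_{m\in A_j}\langle m,n\rangle.\tag{2.3}$$

Let $K\subset\bar M_{\mathbb R}$ be the cone spanned by the exponents of $W$. Its dual is $K^\vee=\{(n,a):a_j\ge\varphi_j(n)\}$. A face $F\le K$ has the dual face $F^*=K^\vee\cap F^\perp$, and $\dim F+\dim F^*=d+2s$.

We call the data *reflexive* if the following two conditions hold.

- Each $\varphi_j$ is linear on the cones of $\Sigma$, with $\varphi_j(\nu_i)=1$ for $i\in I_j$ and $\varphi_j(\nu_i)=0$ otherwise.
- For each face $F\neq0$, the part $W_F$ of $W$ supported on $F$ has no critical point on its zero set in the torus.

The first condition says that the polytopes $\mathrm{conv}\,A_j$ form a nef-partition. For $s=1$ it gives a pair of dual reflexive polytopes $\Delta=\mathrm{conv}\,A_1$ and $\nabla=\mathrm{conv}\{\nu_i\}$. The second holds for general coefficients, and makes $X$ transverse to all torus orbits.

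### 2.3 The mirror data

Let $N'\supset N$ be the dual lattice of $M'$. Suppose that the data are reflexive and that

$$A_j\subset M'\quad\text{for all }j.\tag{2.4}$$

This is automatic for hypersurfaces. It also holds whenever each $f_j$ contains the monomial $x^{\delta_j}$.

Put $B_j=\{\nu_i:i\in I_j\}\cup\{0\}$. By Borisov's duality [18], the polytopes $\mathrm{conv}\,B_j$ form the dual nef-partition. Choose a projective simplicial refinement of the face fan of $\mathrm{conv}(\bigcup A_j)$, in the lattice $M'$, whose ray generators are the nonzero points of $\bigcup A_j$. General equations with supports $B_j\subset N'$ define a complete intersection $Y$ with reflexive data. Passing from $X$ to $Y$ makes the replacement

$$(M,M',N,N',K)\longmapsto(N',N,M',M,K^\vee).\tag{2.5}$$

## 3 Discrete symmetries and CY orbifolds

### 3.1 The symmetry groups

The group $\Gamma_0=\mathrm{Hom}(M/M_0,\mathbb C^*)$ acts on $R$ and on $X$. An element $\gamma$ multiplies elements of degree $m+\lambda$, with $\lambda\in\mathrm{Cl}$, by $\gamma(m)$. The action is free on the intersection of $X$ with the open torus.

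**Lemma 1.** *The group $\Gamma_0$ is finite.*

*Proof.* Otherwise a subgroup $\mathbb C^*$ acts freely on a dense open subset of $X$, so $X$ is uniruled. But the residue form is a nonzero holomorphic $d$-form, and holomorphic forms extend to a resolution of quotient singularities. A smooth projective uniruled variety has no such form. ∎

The subgroup preserving the residue form and its character group are

$$\Gamma=\mathrm{Hom}(M/M',\mathbb C^*)=N'/N,\qquad \hat\Gamma=M/M',\tag{3.1}$$

with pairing $e^{2\pi i\langle m,n\rangle}$. By (2.5), the corresponding symmetry group of $Y$ is $\hat\Gamma$. The quotient $[Y/\hat\Gamma]$ has its fan in the lattice $M$, and is the usual mirror of $X$.

### 3.2 Twisted sectors

The diagonal group $\tilde\Gamma=\mathrm{Hom}(P/M',\mathbb C^*)$ acts on $\tilde X$ and is an extension of $\Gamma$ by $T_0$. Suppose that $\tilde\gamma\in\tilde\Gamma$ has eigenvalues $e^{2\pi ia_k}$, $0\le a_k<1$, on the tangent space at a fixed point. Its age on that component is the integer $\sum a_k$. The sector twisted by $\gamma\in\Gamma$ is

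$$\mathcal H_\gamma^{p,q}=\bigoplus_{\tilde\gamma\mapsto\gamma}H^{p-\mathrm{age},\,q-\mathrm{age}}\big(\tilde X^{\tilde\gamma}/T_0\big).\tag{3.2}$$

The varieties on the right are projective with quotient singularities, so their cohomology is pure. The group $\Gamma$ acts by pullback. Let $h^{p,q}_{\gamma,\chi}(X)$ be the dimension of the eigenspace with character $\chi\in\hat\Gamma$.

### 3.3 Discrete torsion

A discrete torsion for a subgroup $H\subset\Gamma_0$ is an alternating bicharacter $\alpha$ of $H$. It defines a crossed product $R\rtimes_\alpha H=\bigoplus_{\gamma\in H}R\,U_\gamma$, in which the $U_\gamma$ span a twisted group algebra and

$$U_\gamma\,y=(\gamma\cdot y)\,U_\gamma,\qquad U_\gamma U_{\gamma'}=\alpha(\gamma,\gamma')\,U_{\gamma'}U_\gamma.\tag{3.3}$$

Consider its finitely generated $\mathrm{Cl}$-graded left modules, modulo those killed by a power of the irrelevant ideal. They form the category $\mathrm{coh}(X;H,\alpha)$ of $\alpha$-twisted equivariant sheaves.

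For $H\subset\Gamma$, the standard prescription [1, 2, 19] keeps the states of $\mathcal H_\gamma$ on which $H$ acts by $\alpha(\gamma,\cdot)$. That is,

$$h^{p,q}(X;H,\alpha)=\sum_{(\gamma,\chi)\in L}h^{p,q}_{\gamma,\chi}(X),\qquad L=L(H,\alpha)=\{(\gamma,\chi)\in H\times\hat\Gamma:\ \chi|_H=\alpha(\gamma,\cdot)\}.\tag{3.4}$$

The following standard fact describes the groups $L$ symmetrically in $\Gamma$ and $\hat\Gamma$.

**Lemma 2.** *The map $(H,\alpha)\mapsto L(H,\alpha)$ is a bijection onto the subgroups $L\subset\Gamma\times\hat\Gamma$ of order $|\Gamma|$ such that $\chi(\gamma)=1$ for all $(\gamma,\chi)\in L$.*

*Proof.* The group $L(H,\alpha)$ has these properties. Conversely, given $L$, let $H$ be its first projection. Applying the condition to a product gives $\chi(\gamma')\chi'(\gamma)=1$ for any two elements of $L$. Hence $L\cap\hat\Gamma$ lies in the annihilator $H^\perp$, and comparing orders gives equality. So $\chi|_H$ depends only on $\gamma$. This defines $\alpha$, which is alternating because $\chi(\gamma)=1$. ∎

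Exchanging the two factors of $L(H,\alpha)$ therefore gives $L(H^\vee,\alpha^\vee)$ for a unique subgroup $H^\vee\subset\hat\Gamma$ with discrete torsion $\alpha^\vee$. We call $(H^\vee,\alpha^\vee)$ the *dual pair*.

## 4 NC toric CY manifolds

### 4.1 Solving the constraint equations

Let $\theta_{ij}\in\mathbb C^*$ be arbitrary numbers with $\theta_{ii}=\theta_{ij}\theta_{ji}=1$. They define an alternating bicharacter $\theta$ of $P$, and an algebra $\mathbb C_\theta[x]$ with relations

$$x_ix_j=\theta_{ij}\,x_jx_i.\tag{4.1}$$

In [4–7] the equations are required to be central. We require only that each $f_j$ be normal, meaning that it generates the same left and right ideal. This is equivalent to

$$\theta(M_0,P)=1.\tag{4.2}$$

Indeed, suppose $x_if_j=f_jy$. Newton polytopes add under multiplication, so $y$ is a scalar multiple of $x_i$. Then $\theta(e_i,\delta_j+m)$ is independent of $m\in A_j$. The converse is immediate.

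Assume (4.2), and choose a 2-cocycle $\beta$ on $P/M_0$ with commutator $\theta$. The algebra $R_\theta=\mathbb C_\theta[x]/(f_1,\dots,f_s)$ is the vector space $R$ with product $y*y'=\beta(p,p')\,yy'$ for elements of degrees $p,p'$. This fixes the ordering convention in (2.1); another convention rescales the coefficients $c_{j,m}$. Cocycles on an abelian group with the same commutator are cohomologous, so $R_\theta$ does not depend on $\beta$ up to isomorphism.

Define $\mathrm{coh}\,X_\theta$ from the $\mathrm{Cl}$-graded $R_\theta$-modules as in Section 3.3. Following [6], we call $X_\theta$ *Calabi–Yau* if this category has global dimension $d$ and the Serre functor of its bounded derived category is the shift $[d]$.

**Theorem 1.** *Assume (4.2). For $m\in M$ put $\gamma_m=\theta(m,\cdot)|_M\in\Gamma_0$, and define*

$$H=\{\gamma_m:m\in M\},\qquad\alpha(\gamma_m,\gamma_{m'})=\theta(m',m).\tag{4.3}$$

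*(a) There is an equivalence $\mathrm{coh}\,X_\theta\simeq\mathrm{coh}(X;H,\alpha)$. In particular, the category depends only on $\theta|_M$, whose values are roots of unity.*

*(b) $X_\theta$ is Calabi–Yau if and only if $\theta(\kappa,M)=1$, that is, if and only if $\theta|_M$ descends to $\hat\Gamma$.*

*(c) Every alternating bicharacter of $\hat\Gamma$ occurs. If $\hat\Gamma\cong\bigoplus_a\mathbb Z/n_a$, there are $\prod_{a<b}\gcd(n_a,n_b)$ of them.*

*Proof.* (a) Write $p=m+\lambda$ with $\lambda\in\mathrm{Cl}$. Choose a cocycle $\beta_1$ on $M/M_0$ with commutator $\theta|_M$, and a bicharacter $\psi$ on the free group $\mathrm{Cl}$ with commutator $\theta|_{\mathrm{Cl}}$. We may take

$$\beta(p,p')=\beta_1(m,m')\,\beta_2(p,\lambda'),\qquad\beta_2(p,\lambda')=\theta(m,\lambda')\,\psi(\lambda,\lambda').$$

Given a graded module over the $\beta_1$-twist of $R$, multiply the action of an element of degree $p$ on a vector of degree $\lambda'$ by $\beta_2(p,\lambda')$. Since $\beta_2$ is a bicharacter, the result is an $R_\theta$-module. This invertible operation is a Zhang twist [20]. It allows us to assume $\beta=\beta_1$.

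The form $\alpha$ is nondegenerate. Hence the $U_\gamma$ span a matrix algebra $\mathrm{End}\,V$ with $\dim V=|H|^{1/2}$. It follows that $R\rtimes_\alpha H=C\otimes\mathrm{End}\,V$, where $C$ is the centralizer of the $U_\gamma$.

For $y$ of degree $m+\lambda$, conjugation by $U_{\gamma'}$ multiplies $yU_\gamma$ by $\gamma'(m)\alpha(\gamma',\gamma)$. By (4.3), this equals $1$ for all $\gamma'$ exactly when $\gamma=\gamma_m$. So $C$ is spanned by the elements $yU_{\gamma_m}$. It is the twist of $R$ by a cocycle on $M/M_0$ with commutator

$$\frac{\gamma_m(m')}{\gamma_{m'}(m)}\,\alpha(\gamma_m,\gamma_{m'})=\theta(m,m').$$

Thus $C\cong R_\theta$, and we have a graded Morita equivalence. Both steps change the action of monomials only by invertible operators, so they preserve the modules killed by a power of the irrelevant ideal. The last assertion of (a) follows from Lemma 1.

(b) Ext groups in $\mathrm{coh}(X;H,\alpha)$ are the $H$-invariants of Ext groups on $X$. By Serre duality on $X$ [21], the global dimension is $d$ and the Serre functor is $\otimes\,\omega_X[d]$. By Section 2.1, $\omega_X$ is the trivial bundle twisted by the character $\gamma\mapsto\gamma(\kappa)^{-1}$. If $\theta(\kappa,M)=1$, this character is trivial on $H$.

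Conversely, let $\eta$ be an isomorphism from the identity functor to $\otimes\,\omega_X$. Since $X$ is connected, $\eta$ acts on $\mathcal O_X\otimes V$ by a constant invertible matrix $\eta_0$. This matrix commutes with $U_\gamma$ up to the factor $\gamma(\kappa)$.

Take a point $z\in X$ in the open torus, and let $\mathcal F_z$ be the object induced from $\mathcal O_z$. Its fibre at $z$ is one-dimensional. By adjunction, every linear form on $V$ is the fibre at $z$ of a morphism $\mathcal O_X\otimes V\to\mathcal F_z$. Naturality of $\eta$ makes every linear form an eigenvector of the transpose of $\eta_0$. So $\eta_0$ is scalar, and $\gamma(\kappa)=1$ for all $\gamma\in H$.

(c) Pull the bicharacter back along $P\to M\to\hat\Gamma$. Its value on the $a$-th and $b$-th generators, $a<b$, is an arbitrary root of unity of order dividing $\gcd(n_a,n_b)$. ∎

For a central Fermat polynomial with weights $w_j$, condition (b) says that $\prod_i\theta_{ij}=c^{w_j}$ for some $c$. This is the criterion of [6, 7].

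From now on $\theta$ denotes an alternating bicharacter of $\hat\Gamma$.

### 4.2 Matrix representations and fractional branes

Let $\Lambda=\hat\Gamma/\ker\theta\cong H$. At a point $z$ of the open torus, the proof above gives the irreducible representation

$$x^m\longmapsto z^m\,U_{\gamma_m}\in\mathrm{End}\,V,\qquad m\in M,\tag{4.4}$$

of dimension $|\Lambda|^{1/2}$. This is the bulk brane.

For a cone $\sigma\in\Sigma$, let $\Lambda_\sigma\subset\Lambda$ be the image of $M\cap\sigma^\perp$. Let $\Lambda_\sigma^\perp$ be its $\theta$-orthogonal, and put $\Lambda^0_\sigma=\Lambda_\sigma\cap\Lambda_\sigma^\perp$. Over the torus orbit $O_\sigma$, the stabilizer of a point in $T_0\times H$ is an abelian extension of $\Lambda_\sigma^\perp$ by a group whose order is the multiplicity $\mathrm{mult}(\sigma)$. The radical of $\alpha$ on this stabilizer is the preimage of $\Lambda_\sigma^0$.

Simple objects at the point are the simple modules of the twisted group algebra of the stabilizer. This algebra is a sum of matrix algebras of equal size, one for each character of the radical. The bulk brane specializes to its regular representation. It therefore splits into

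$$\mathrm{mult}(\sigma)\,|\Lambda_\sigma^0|\ \text{ distinct fractional branes, each with multiplicity }\ |\Lambda_\sigma^\perp/\Lambda_\sigma^0|^{1/2}.\tag{4.5}$$

### 4.3 Hodge numbers of the NC variety

In view of Theorem 1, set $h^{p,q}(X_\theta)=h^{p,q}(X;H,\alpha)$. By (4.3), the group $L$ is the graph

$$L_\theta=\{(\theta(\chi,\cdot),\ \chi):\chi\in\hat\Gamma\}.\tag{4.6}$$

These numbers compute an intrinsic invariant of the category, its Hochschild homology:

$$\dim HH_k(X_\theta)=\sum_{p-q=k}h^{p,q}(X_\theta).\tag{4.7}$$

To see this, realize $\alpha$ by a central extension $\tilde H$ of $H$ by a finite group $\mu$ of roots of unity. Our category is the direct factor of $\mathrm{coh}[X/\tilde H]$ on which $\mu$ acts tautologically. For a smooth Deligne–Mumford stack with inertia stack $I$, one has $HH_k=\bigoplus_{p-q=k}H^q(I,\Omega^p)$ [22]. The group $\mu$ acts on $I$ by translation, and the tautological summand is $\bigoplus_{\gamma\in H}(\mathcal H_\gamma\otimes\mathbb CU_\gamma)^H$, with $H$ acting on $U_\gamma$ by conjugation. This is the space counted in (3.4), and the age shifts do not change $p-q$.

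## 5 Hodge numbers and the mirror geometry

In this section the data are reflexive.

### 5.1 Counting lattice points with their charges

Let $\bar M'\subset\bar M$ be generated by the exponents of $W$ and by $(0,\sum_j\epsilon_j)$. Let $\bar N'$ be its dual lattice. Eliminating the $\epsilon_j$ gives $\bar M/\bar M'=\hat\Gamma$, and dually $\bar N'/\bar N=\Gamma$. We write $[\bar m]$ and $[\bar n]$ for the classes of lattice points in the group rings. For faces $F\le K$ and $C\le K^\vee$, define

$$S_F(t)=(1-t)^{\dim F}\sum_{\bar m\in F\cap\bar M}t^{\deg\bar m}[\bar m],\qquad S_C(t)=(1-t)^{\dim C}\sum_{\bar n\in C\cap\bar N'}t^{\deg\bar n}[\bar n].\tag{5.1}$$

These are polynomials, because the rays of both cones are spanned by points of degree one and trivial class.

For faces $F'\le F$ of either cone, Stanley's polynomials $g_{F',F}$ are determined by $g_{F,F}=1$, the bound $\deg g_{F',F}<\frac12(\dim F-\dim F')$ for $F'\neq F$, and

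$$t^{\dim F-\dim F'}g_{F',F}(1/t)=\sum_{F'\le F''\le F}(t-1)^{\dim F''-\dim F'}g_{F'',F}(t).\tag{5.2}$$

For faces of either cone, put

$$\tilde S_F=\sum_{F'\le F}(-1)^{\dim F-\dim F'}S_{F'}\,g_{F',F}.\tag{5.3}$$

By Stanley's inversion formula [23], the matrix $\big((-1)^{\dim C-\dim C'}g_{C',C}\big)_{C'\le C}$ has inverse $\big(g_{C^*,C'^*}\big)_{C'\le C}$. Hence

$$S_{F^*}=\sum_{F'\ge F}g_{F,F'}\,\tilde S_{F'^*}.\tag{5.4}$$

**Theorem 2.** *Let $\mathbf E(X)=\sum(-1)^{p+q}h^{p,q}_{\gamma,\chi}(X)\,u^pv^q\,[\gamma][\chi]$. Then*

$$\mathbf E(X)=\frac1{(uv)^s}\sum_{F\le K}(-u)^{\dim F}\,\tilde S_F(v/u)\,\tilde S_{F^*}(uv).\tag{5.5}$$

*The Hodge numbers of $(X;H,\alpha)$ are obtained by summing the coefficients of $[\gamma][\chi]$ over $L(H,\alpha)$. Those of $X_\theta$ are obtained by summing over $L_\theta$.*

We prove this in the next two subsections.

### 5.2 Hypersurfaces in a torus

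For a variety $Z$ with an action of $\Gamma$, let $E(Z)\in\mathbb Z[\hat\Gamma][u,v]$ be the Hodge–Deligne polynomial of $H_c^*(Z)$, with the characters recorded. It is additive over invariant strata. For an equivariant affine bundle or principal torus bundle, it is the product of the polynomials of base and fibre, since $\Gamma$ acts trivially on the cohomology of the fibre. Let $\dagger$ denote the involution $[\chi]\mapsto[\chi^{-1}]$. Complex conjugation gives $E(Z;v,u)=E(Z;u,v)^\dagger$.

For a face $F\ne0$ of $K$, let $\mathbb T_F$ be the torus whose characters are the degree zero points of $\bar M\cap\mathbb RF$. Let $Z_F\subset\mathbb T_F$ be the hypersurface $W_F=0$. Put

$$\mathcal E_F=uv\,E(Z_F)-(uv-1)^{\dim F-1},\qquad\mathcal E_0=1.\tag{5.6}$$

**Lemma 3.** *Let $\rho=\dim F$. Then*

$$\Pi_F:=\sum_{F'\le F}\mathcal E_{F'}\,g_{F',F}(uv)=(-u)^\rho\,\tilde S_F(v/u).\tag{5.7}$$

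*Moreover $\tilde S_F(t)=t^\rho\,\tilde S_F(1/t)^\dagger$.*

*Proof.* For $\rho\le1$ we have $\mathcal E_F=(-1)^\rho$ and $S_F=1$, and everything is immediate. Let $\rho\ge2$.

*Step 1: the value at $u=1$.* Choose a smooth projective toric compactification of $\mathbb T_F$ whose fan refines the normal fan of the Newton polytope of $W_F$. Let $D$ be its boundary, $Z'$ the closure of $Z_F$, and $\mathcal L=\mathcal O(Z')$. The variety $Z'$ is smooth and transverse to $D$. Writing $\mathrm{Eu}$ for the equivariant Euler characteristic of a coherent sheaf, we have [24]

$$E(Z_F;u,1)=\sum_p(-u)^p\,\mathrm{Eu}\big(\Omega^p_{Z'}(\log D)(-D)\big).$$

On $Z'$ there is an equivariant exact sequence

$$0\to\mathcal L^{-1}\to\mathcal O^{\rho-1}\to\Omega^1_{Z'}(\log D)\to0.$$

So $\sum_p(-u)^p\,\Omega_{Z'}^p(\log D)$ has class $(1-u)^{\rho-1}(1-\mathcal L^{-1})\sum_ku^k\mathcal L^{-k}$ on the toric variety.

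For $k\ge0$, the nef bundle $\mathcal L^k$ has no higher cohomology. Its sections have the basis $z^{\bar m}/W_F^k$, with $\bar m\in F\cap\bar M$ of degree $k$. Let $\ell_k$ be the sum of the classes $[\bar m]$ of these points. Serre duality gives $\mathrm{Eu}(\mathcal L^{-k}(-D))=(-1)^{\rho-1}\ell_k^\dagger$. Therefore

$$E(Z_F;u,1)=(u-1)^{\rho-1}\sum_{k\ge0}u^k\,(\ell_k-\ell_{k+1})^\dagger.$$

Substituting in (5.6) gives $\mathcal E_F(u,1)=(-1)^\rho S_F(u)^\dagger$. By conjugation, $\mathcal E_F(1,v)=(-1)^\rho S_F(v)$. Applying this to all faces of $F$ gives

$$\Pi_F(1,v)=(-1)^\rho\,\tilde S_F(v).\tag{5.8}$$

*Step 2: the degree.* By the Lefschetz theorem of [24], the Gysin map $H_c^i(Z_F)\to H_c^{i+2}(\mathbb T_F)$ is an isomorphism for $i>\rho-2$. It is equivariant and of type $(1,1)$, so these groups cancel in (5.6). Since $H_c^i$ has weights at most $i$, the remaining terms have total degree at most $\rho$. Together with the degree bound on $g_{F',F}$, this shows that $\Pi_F$ has total degree at most $\rho$.

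*Step 3: duality.* Let $\overline Z$ be the closure of $Z_F$ in $\mathrm{Proj}\,\mathbb C[F\cap\bar M]$. Its strata are the $Z_{F'}$ with $0\ne F'\le F$. By [9, §3], the cohomology sheaves of its intersection complex are constant on $Z_{F'}$, with Hodge polynomial $g_{F',F}(uv)$.

These sheaves are restrictions of torus-equivariant local systems on the toric orbits. The stabilizers of those orbits are connected, so the local systems are equivariantly constant. The intersection cohomology of $\overline Z$ therefore has equivariant Hodge polynomial

$$E_{\rm int}(\overline Z)=\sum_{0\neq F'\le F}E(Z_{F'})\,g_{F',F}(uv).$$

Using (5.2), with $t=uv$, we obtain

$$\Pi_F=t\,E_{\rm int}(\overline Z)+\frac{t\,g_{0,F}(t)-t^\rho g_{0,F}(1/t)}{t-1}.$$

Both terms are invariant under $\Pi(u,v)\mapsto(uv)^\rho\,\Pi(1/u,1/v)^\dagger$. For the first this is Poincaré duality in dimension $\rho-2$, and for the second it follows by substitution.

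This symmetry exchanges total degrees $k$ and $2\rho-k$. By Step 2, $\Pi_F$ is therefore homogeneous of degree $\rho$. Equation (5.8) now gives (5.7), and the symmetry of $\Pi_F$ gives that of $\tilde S_F$. ∎

### 5.3 Summing over the twisted sectors

*Proof of Theorem 2.* An element $(e^{2\pi ia_1},\dots,e^{2\pi ia_r})$ with $0\le a_i<1$ lies in $\tilde\Gamma$ exactly when $n=\sum a_i\nu_i$ lies in $N'$. Its image in $\Gamma$ is then $[n]$. It fixes the points over $O_\sigma$ exactly when $a_i=0$ for all $\nu_i\notin\sigma$. By transversality, its age there is $\sum a_i$. Let $\mathcal B_\sigma(t)$ be the sum of $t^{\sum a_i}[n]$ over these elements. Additivity and purity give

$$\mathbf E(X)=\sum_{\sigma\in\Sigma}\mathcal B_\sigma(uv)\,E(X\cap O_\sigma).\tag{5.9}$$

Put $\bar\nu_i=(\nu_i,\epsilon_j^*)$ for $i\in I_j$. Say that a cone $\tau$ lies over $\sigma$ if it is spanned by the $\bar\nu_i$ with $\nu_i\in\sigma$, together with some of the vectors $(0,\epsilon_j^*)$. These cones form a simplicial fan $\bar\Sigma$ with support $K^\vee$. Its toric variety is a vector bundle of rank $s$ over that of $\Sigma$. The function $W$ is $\Gamma$-invariant and linear on the fibres. It vanishes identically on a fibre exactly over the points of $X$.

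For $n$ as above, $\sum a_i\bar\nu_i=(n,\varphi_1(n),\dots,\varphi_s(n))$. This point lies in $\bar N'$, because $\varphi_j(n)=-\langle m_j,n\rangle$ for some $m_j\in A_j$. Every point of $\bar N'$ projects into $N'$, and two points with the same projection differ by an element of $\mathbb Z^s$. Hence the points $\sum a_i\bar\nu_i$ are all the points of $\bar N'$ in the half-open parallelepiped of $\tau$, and

$$\mathcal B_\sigma(t)=(1-t)^{\dim\tau}\sum_{\bar n\in\tau\cap\bar N'}t^{\deg\bar n}[\bar n]\qquad\text{for every }\tau\text{ over }\sigma.\tag{5.10}$$

We now compute $E(W^{-1}(0))-E(W^{-1}(1))$ in two ways, on the part of the vector bundle over $O_\sigma$.

First use the fibres. Away from $X$, both level sets are affine bundles of rank $s-1$, and they cancel. Over $X$, the first is the whole bundle and the second is empty. The difference is $(uv)^sE(X\cap O_\sigma)$.

Next use the orbits $O_\tau$ with $\tau$ over $\sigma$. Let $F=K\cap\tau^\perp$, so that $F^*$ is the smallest face of $K^\vee$ containing $\tau$. On $O_\tau$, the function $W$ is the pullback of $W_F$ from the torus with character lattice $\bar M\cap\mathbb RF$. The fibre of this projection is a torus of dimension $\dim F^*-\dim\tau$.

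If $F\neq0$, then $W_F$ is homogeneous of degree one. Its zero set is a $\mathbb C^*$-bundle over $Z_F$, and its level set at $1$ is isomorphic to $\mathbb T_F\setminus Z_F$. The difference of their polynomials is $\mathcal E_F$. If $F=0$, then $W_F=0$ and the difference is $1=\mathcal E_0$. So $O_\tau$ contributes $(uv-1)^{\dim F^*-\dim\tau}\,\mathcal E_F$.

Insert this in (5.9), use (5.10), and group the cones $\tau$ according to $F$. For a simplicial subdivision of a cone, inclusion–exclusion gives the identity of indicator functions

$$\sum_{\tau:\ \mathrm{relint}\,\tau\,\subset\,\mathrm{relint}\,F^*}(-1)^{\dim F^*-\dim\tau}\,\mathbf 1_\tau=\mathbf 1_{F^*}.$$

Hence

$$(uv)^s\,\mathbf E(X)=\sum_F\mathcal E_F\,S_{F^*}(uv)=\sum_{F}\Pi_F\,\tilde S_{F^*}(uv),$$

where the second equality is (5.4). Lemma 3 completes the proof. ∎

### 5.4 The mirror theorem

**Theorem 3.** *Suppose the data of $X$ are reflexive and satisfy (2.4). Let $Y$ be as in Section 2.3. Then, for all $\gamma\in\Gamma$ and $\chi\in\hat\Gamma$,*

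$$h^{p,q}_{\gamma,\chi}(X)=h^{d-p,q}_{\chi,\gamma}(Y).\tag{5.11}$$

*Consequently, for every subgroup $H\subset\Gamma$ and every discrete torsion $\alpha$,*

$$h^{p,q}(X;H,\alpha)=h^{d-p,q}(Y;H^\vee,\alpha^\vee).\tag{5.12}$$

*In particular, $h^{p,q}(X_\theta)=h^{d-p,q}(Y;\hat\Gamma,\theta)$.*

*Proof.* Under (2.4) we have $\bar M'=M'\oplus\mathbb Z^s$ and $\bar N'=N'\oplus\mathbb Z^s$. By (2.5), passing to $Y$ exchanges the two families of polynomials in (5.1), including their group labels. Theorem 2 for $Y$ gives

$$(-u)^d\,\mathbf E(Y;1/u,v)=\frac{u^s}{v^s}\sum_{F\le K}(-u)^{d-\dim F^*}\,\tilde S_{F^*}(uv)\,\tilde S_F(v/u).$$

Since $d-\dim F^*=\dim F-2s$, the right side equals (5.5). This proves (5.11). Summing over $L(H,\alpha)$ proves (5.12). Finally, exchanging the factors in (4.6) gives $\{(\chi,\theta(\chi,\cdot))\}=L(\hat\Gamma,\theta)$. ∎

For trivial $\alpha$, the dual pair is $H^\perp$ with trivial torsion, and (5.12) is the duality of [9]. At the other extreme, $\alpha$ is nondegenerate exactly when $H^\vee=\hat\Gamma$. So the NC varieties correspond precisely to the choices of discrete torsion on the full mirror orbifold.

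### 5.5 Threefold hypersurfaces

For $d=3$ and $s=1$, Theorem 2 reduces to a count of lattice points. Fix $L=L(H,\alpha)$. Call a pair $(n,m)\in(\nabla\cap N')\times(\Delta\cap M)$ *allowed* if $([n],[m])\in L$.

**Corollary.** *The orbifold $(X;H,\alpha)$ has*

$$\begin{aligned}h^{2,1}={}&\#\{\text{allowed }(0,m):\ m\text{ not interior to a facet}\}-5\\&+\#\{\text{allowed }(n,m):\ n\text{ interior to an edge},\ m\text{ interior to the dual 2-face}\},\\[4pt]h^{1,1}={}&\#\{\text{allowed }(n,0):\ n\text{ not interior to a facet}\}-5\\&+\#\{\text{allowed }(n,m):\ n\text{ interior to a 2-face},\ m\text{ interior to the dual edge}\}.\end{aligned}\tag{5.13}$$

*Proof.* Write $\tilde S_{F,k}$ for the coefficient of $t^k$. Since $\tilde S$ vanishes on rays, the coefficient of $-u^2v$ in (5.5) is

$$\tilde S_{K,2}+\sum_{\dim F=3}\tilde S_{F,1}\,\tilde S_{F^*,1}.$$

Let $\ell_k^\circ(F)$ be the sum of the classes of the interior lattice points of $F$ of degree $k$. For a two-dimensional cone, (5.3) gives $\tilde S_{F^*,1}=\ell_1^\circ(F^*)$ directly. For the faces of $K$, Ehrhart reciprocity reads

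$$t^{\dim F}S_F(1/t)^\dagger=(1-t)^{\dim F}\sum_k\ell_k^\circ(F)\,t^k.$$

By the symmetry in Lemma 3, the required coefficients can be read from the top coefficients of (5.3). By the degree bounds, only $F$ itself contributes to $t^2$ when $\dim F=3$. Only $K$ and its facets contribute to $t^3$ in $\tilde S_K$. Hence $\tilde S_{F,1}=\ell^\circ_1(F)$ and

$$\tilde S_{K,2}=\ell_2^\circ(K)-5\,\ell_1^\circ(K)-\sum_{\dim F=4}\ell_1^\circ(F).$$

The only interior lattice point of $\Delta$ is $0$, and those of $2\Delta$ are the lattice points of $\Delta$. This gives $h^{2,1}$. Theorem 3 then gives $h^{1,1}$. ∎

## 6 Link with the BL construction

### 6.1 The NC quintics

Take $f=\sum x_i^5+a_0\prod x_i$ with $a_0$ general, and put $\mathbf 1=(1,1,1,1,1)$. Both $\Gamma$ and $\hat\Gamma$ are identified with $\{b\in\mathbb F_5^5:\sum b_i=0\}/\mathbb F_5\mathbf 1\cong\mathbb F_5^3$. Theorem 1 gives $125$ choices of $\theta$, matching the three fifth roots of unity in the BL algebra.

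Write $\theta_{ij}=\exp(2\pi\sqrt{-1}\,\Theta_{ij}/5)$, with $\Theta$ antisymmetric and with zero row sums. A nontrivial $\theta$ is determined up to a power by its kernel, which is a line. The $31$ lines form three orbits under permutations, of sizes $10$, $15$ and $6$. We call them types I, II and III.

The lattice points of $\Delta$ and $\nabla$ are $m=b-\mathbf 1$ and $n=a/5$, where $a,b\in\mathbb Z_{\geq0}^5$ have sum $5$. They are interior to dual faces exactly when $a$ and $b$ have complementary supports. The pair is allowed when $a\equiv b\Theta$ in $\mathbb F_5^5/\mathbb F_5\mathbf 1$.

Let $k_j$ count the allowed complementary pairs in which $b$ has $j$ nonzero entries. Let $k_0$ count the $b$ in the kernel with two or three nonzero entries. Then (5.13) becomes

$$h^{1,1}=1+k_2,\qquad h^{2,1}=1+k_0+k_3.$$

A support $\{i,j\}$ contributes to $k_2$ exactly when $(e_i-e_j)\Theta$, shifted to vanish at $i$ and $j$, has three nonzero entries. It then contributes $2$, because negation exchanges residue sums $5$ and $10$.

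- **Type I.** Here $b\Theta\propto(0,0,b_5-b_4,b_3-b_5,b_4-b_3)$. The kernel points are $(k,5-k,0,0,0)$. The three pairs in $\{3,4,5\}$ contribute to $k_2$. Each of the three supports $\{1,2,j\}$ contributes $6$ to $k_3$.
- **Type II.** Here $b\Theta\propto(b_4-b_3,b_3-b_4,b_1-b_2,b_2-b_1,0)$. The kernel points have $b_1=b_2$ and $b_3=b_4$. The four pairs joining $\{1,2\}$ to $\{3,4\}$ contribute to $k_2$. The supports $\{1,2,5\}$ and $\{3,4,5\}$ each contribute $4$ to $k_3$.
- **Type III.** The kernel vector has distinct entries, so $k_0=0$. Its orthogonal, which is the image of $\Theta$, contains no vector with exactly two nonzero entries. Hence $k_3=0$, and all ten pairs contribute to $k_2$.

| Type | Kernel | Number of $\theta$ | $(k_0,k_2,k_3)$ | $(h^{1,1},h^{2,1})$ of $X_\theta$ | Mirror |
|---|---|---|---|---|---|
| trivial | $\hat\Gamma$ | 1 | $(100,0,0)$ | $(1,101)$ | $(101,1)$ |
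| I | $(1,-1,0,0,0)$ | 40 | $(4,6,18)$ | $(7,23)$ | $(23,7)$ |
| II | $(1,1,-1,-1,0)$ | 60 | $(4,8,8)$ | $(9,13)$ | $(13,9)$ |
| III | $(0,1,2,3,4)$ | 24 | $(0,20,0)$ | $(21,1)$ | $(1,21)$ |

The Euler numbers of the last column can be checked directly. Without torsion, the mirror orbifold has Euler number $200$. It has ten points with stabilizer $\mathbb Z_5^2$. Each contributes $25$ if $\theta$ is trivial on its stabilizer, and $1$ otherwise. The Euler number is therefore $-40+24k$, where $k$ counts the pairs of equal entries in the kernel vector. For $k=3,2,0$ this gives $32,8,-40$, as in the table.

### 6.2 The NC tetraquadrics

At the Fermat point, the quintic is also accessible to the Landau–Ginzburg methods of [12]. We now take an example whose polytope is not a simplex.

Let $X\subset(\mathbb P^1)^4$ have as monomials the $16$ vertices and the centre of $\Delta=[-1,1]^4$. Then $\hat\Gamma=\mathbb F_2^4/(1,1,1,1)$. The affine coordinates commute or anticommute. By Theorem 1, the anticommuting pairs form a graph on four vertices with all degrees even. The nonempty graphs are four triangles and three 4-cycles. Let $\Theta$ be the adjacency matrix modulo $2$.

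The points of $\nabla\cap N'$ are the origin, the $8$ vertices and the $24$ edge midpoints. So $h^{1,1}=9-5=4$ for every $\theta$.

For either kind of nonempty graph, the kernel contains $1+16+8=25$ points of $\Delta$ that are not interior to a facet. The midpoint $(\pm e_i\pm e_j)/2$ and the centre of the dual square form an allowed pair exactly when $\Theta(e_i+e_j)=e_i+e_j$. This holds for $12$ midpoints for a triangle, and for none for a 4-cycle. Hence

$$(h^{1,1},h^{2,1})=(4,32)\ \text{ for a triangle},\qquad(4,20)\ \text{ for a 4-cycle}.\tag{6.1}$$

By Theorem 3, discrete torsion changes the Hodge numbers $(68,4)$ of the mirror orbifold into $(32,4)$ and $(20,4)$.

Again there is a direct check. Here $H=\mathbb Z_2^2$, and each nontrivial element fixes either elliptic curves or nothing. The whole group fixes $16$ points for a triangle and none for a 4-cycle. The orbifold Euler numbers with torsion are $(-128-6\cdot16)/4=-56$ and $-128/4=-32$, in agreement with (6.1).

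### 6.3 NC elliptic manifolds

Let $X$ be a product of $d$ curves $y_j^2=p_j$ in $\mathbb P(1,1,2)$, with $p_j$ a general binary quartic. Then $M/M_0=\mathbb F_2^d$ and $\kappa=(1,\dots,1)$. By Theorem 1, the CY solutions are again the anticommutation graphs with all degrees even. There are $2^{(d-1)(d-2)/2}$ of them. The Clifford algebra solutions of [5] are the complete graphs on an odd number of the vertices.

For one curve, the even untwisted, odd untwisted and twisted states contribute $1+uv$, $-u-v$ and $4\sqrt{uv}$ respectively. The twisted states are even. Let $\Theta$ be the adjacency matrix, and let $|b|$ be the number of nonzero entries of $b\in\mathbb F_2^d$. The Künneth formula and (4.6) give

$$\sum(-1)^{p+q}h^{p,q}(X_\theta)\,u^pv^q=\sum_b\,(4\sqrt{uv})^{|\Theta b|}\,(-u-v)^{|b|}\,(1+uv)^{d-|b|-|\Theta b|},\tag{6.2}$$

where $b$ runs over the vectors whose support is disjoint from that of $\Theta b$. For the triangle with $d=3$, this recovers the Vafa–Witten values $(3,51)$ [2].

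## 7 Conclusion

We have extended the construction of [5] in three ways.

(1) The commutation phases of a quasi-smooth toric CY complete intersection are determined completely. Up to a twist that does not change the category, they are the alternating bicharacters of $\hat\Gamma$. Each gives a CY category, whose fractional branes are counted by (4.5).

(2) For reflexive data, formula (5.5) gives all Hodge numbers of these NC varieties, and of all diagonal CY orbifolds with discrete torsion.

(3) Batyrev–Borisov duality extends to these orbifolds by exchanging the two factors of $L\subset\Gamma\times\hat\Gamma$. Under this exchange, non-commutativity becomes discrete torsion on the mirror.

Our mirror theorem concerns Hodge numbers. It requires reflexive data and, in codimension greater than one, condition (2.4). It suggests that the derived category of $X_\theta$ is equivalent to a $\theta$-twisted Fukaya category of $[Y/\hat\Gamma]$, which we have not proved.
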